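\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\SetKwInput{KwWitness}{Witness}

\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\QMA}{\mathbf{QMA}}
\newcommand{\USLH}{\mathsf{ProjUSLH}}

\title{A Short Proof that Frustration-Free Uniform Stoquastic\\ Local Hamiltonian with Gap $1/\log\log n$ is in $\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
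\maketitle

\begin{abstract}
The frustration-free uniform Stoquastic Local Hamiltonian problem is $\MA$-complete at inverse-polynomial gap. Aharonov and Grilo placed it in $\NP$ at constant gap. Chattopadhyay, Renard and Spooner recently extended this to gap $\eta/\log\log n$ for a constant $\eta$.

We give a short, self-contained proof of the latter theorem, with no loss in the parameters. One greedy step, governed by one potential function, replaces both their probabilistic analysis and the frustration--expansion lemma on which it rests.
\end{abstract}

\section{Introduction}

The Local Hamiltonian problem asks whether an average of $m$ terms, each acting on at most $k$ of $n$ qudits, has smallest eigenvalue at most $\alpha$ or at least $\beta$. It is $\QMA$-complete for inverse-polynomial $\beta-\alpha$ \cite{KSV02}.

Two restrictions bring the problem down to classical complexity classes. One is \emph{frustration-freeness}: in a YES instance, a single state minimizes every term. The other is \emph{stoquasticity}: the off-diagonal entries of the terms are real and non-positive. As in \cite{AG19,CRS26}, we study the \emph{uniform projective} version, where each term is specified by the projector onto its ground space, and that space is spanned by uniform superpositions over disjoint sets. We write $\USLH_q(k,d,0,\beta)$ for this problem, with qudits of dimension $q$ that each take part in at most $d$ terms.

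\begin{theorem}[\cite{BBT06,BT10,AG19}]
For some constants $q,k,d$ and some polynomial $p$, the problem $\USLH_q(k,d,0,1/p(n))$ is $\MA$-complete.
\end{theorem}

Aharonov and Grilo \cite{AG19} proved that the problem lies in $\NP$ for every constant $\beta>0$. Amplifying its gap to a constant would therefore give $\MA=\NP$. Chattopadhyay, Renard and Spooner \cite{CRS26} showed that a gap of order $1/\log\log n$ is already enough.

\subsection{Our results}

We reprove the main theorem of \cite{CRS26}, with an explicit constant. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For all positive integers $k,d,q$, with $\eta=1+k^2d\log q$,
\[
\USLH_q\Bigl(k,d,0,\frac{\eta}{\log\log n}\Bigr)\in\NP .
\]
\end{theorem}

The proof uses no earlier result. Soundness follows from two short lemmas, which bound the norm of the same vector from below and from above.

\subsection{Technical Overview}

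An instance consists of projectors $P_1,\dots,P_m$ and defines a graph on strings, in which some strings are BAD \cite{BBT06}. The witness is a string $x$, and the verifier searches for a BAD string near $x$. The difficulty is to show that the search succeeds for every $x$ when the ground energy is at least $\eps$.

\paragraph{The earlier proofs.}
Both earlier proofs apply terms to $\ket x$, replacing the state by the uniform superposition over its support after each step. The frustration--expansion lemma of \cite{AG19} makes the support grow until it contains a BAD string. A lightcone argument then shortens the path to that string.

In \cite{AG19} the terms are chosen adaptively in $O(1/\eps^2)$ layers, which gives lightcones of size $\exp(O(1/\eps^2))$. To reach $\exp(O(1/\eps))$, \cite{CRS26} draws the terms at random and proves a tail bound on the lightcone sizes. It then passes to a second, ``chopped'' process that skips terms with large lightcones, and shows that this process still expands in expectation.

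\paragraph{Norms in place of supports.}
We keep the unnormalized vector $\varphi=P_{i_t}\cdots P_{i_1}\ket x$. Until a BAD string is met, $\varphi$ is a probability vector, so $\norm\varphi^2\ge q^{-n}$. Applying a term whose frustration is $\gamma$ multiplies $\norm\varphi^2$ by $1-\gamma$. This is just the definition of frustration, so no expansion lemma is needed.

\paragraph{One greedy step in place of chopping.}
Let $D_j$ be the size of the lightcone that $P_j$ would have if it were applied next, and let $W$ be the average of the $D_j$. The frustrations $\gamma_j$ average to at least $\eps$, so some term $P_i$ has
\[
\gamma_i\ \ge\ \eps D_i/W .
\]
This inequality does two jobs. First, applying $P_i$ raises $W$ by at most $kdD_i/m$, and the drop in norm pays for the increase: the potential $\norm\varphi^2\,W^{\eps m/(kd)}$ does not go up. Hence $W$ stays below $\exp(O(1/\eps))$ as long as $\varphi$ is a probability vector. Second, $\gamma_i\le1$ gives $D_i\le W/\eps$. So the chosen term automatically has a small lightcone, and nothing needs to be chopped.

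\subsection{Discussions}

\paragraph{Sources of the ideas.}
The witness, the graph and the completeness argument come from \cite{BBT06,BT10}, in the uniform form of \cite{AG19}. The soundness proof of \cite{BBT06} already plays spectral decay against the dimension of the space. Choosing frustrated terms adaptively, and commuting away the terms outside a lightcone, are from \cite{AG19}. From \cite{CRS26} we take the idea of searching only along overlapping terms, the lightcones without layers, and the growth rate $1+kd/m$ of their average size. Guiding a greedy choice by a potential is a standard device \cite{Rag88,BSS12}. What is new here is the potential above, which gives Lemma~\ref{lem:upper}.

\paragraph{Parameters.}
For any gap $\eps$, our verifier runs in time $\poly(n,m)\cdot2^{O(\ell)}$ with $\ell=2^{\eta/\eps}$. Suppose $m\ge n$, as \cite{CRS26} arranges by duplicating terms. Then the bound $q^{-km}$ in Lemma~\ref{lem:lower} can be replaced by $q^{-m}$, and lightcones of size $\eps^{-1}q^{kd/\eps}$ suffice. The corresponding size in \cite{CRS26} is $\lceil2\eps^{-1}q^{16kd/\eps}\rceil$.

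\paragraph{Where uniformity is used.}
Lemma~\ref{lem:upper} holds for arbitrary local orthogonal projectors of bounded degree, and is close in spirit to the detectability lemma \cite{AALV09}. Stoquasticity and uniformity enter only through \eqref{eq:action} below.

\section{Preliminaries}

\subsection{Definitions}

Let $\Sigma=[q]$. For a nonempty set $T$ of strings, put $\ket T=|T|^{-1/2}\sum_{z\in T}\ket z$. The support $\supp(\varphi)$ of a vector is the set of strings with nonzero amplitude, and $\norm\cdot$ is the Euclidean norm. A \emph{probability vector} has non-negative entries that sum to $1$.

\begin{definition}
A \emph{$k$-local uniform stoquastic projector} $P$ on $n$ qudits acts as $\sum_T\ket T\bra T$ on a set $\supp(P)$ of at most $k$ qudits, and as the identity on the rest. The sum runs over a family of pairwise disjoint nonempty sets $T\subseteq\Sigma^{\supp(P)}$, called the \emph{blocks} of $P$.
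\end{definition}

\begin{definition}
An instance of $\USLH_q(k,d,0,\eps)$ is a list $P_1,\dots,P_m$ of such projectors, with each qudit in at most $d$ supports. It is promised to be of one of two kinds.
\begin{itemize}
\item YES: some unit vector $\theta$ has $\frac1m\sum_i\norm{P_i\theta}^2=1$.
\item NO: every unit vector $\psi$ has $\frac1m\sum_i\norm{P_i\psi}^2\le1-\eps$.
\end{itemize}
\end{definition}

Since $\norm{P_i\psi}^2=\bra\psi P_i\ket\psi$, this is the problem of \cite{CRS26}.

Indices $i,j\in[m]$ \emph{overlap}, written $i\sim j$, if $i=j$ or $\supp(P_i)\cap\supp(P_j)\neq\emptyset$. Each index overlaps at most $kd$ indices, itself included. Terms whose indices do not overlap commute. A set $R\subseteq[m]$ is \emph{connected} if it induces a connected graph under $\sim$.

\subsection{The Associated Graph and Its Analysis}

A string $y\in\Sigma^n$ is \emph{$P_i$-BAD} if its restriction to $\supp(P_i)$ lies in no block of $P_i$. It is \emph{BAD} if this holds for some $i$. If $y$ is not $P_i$-BAD, let $N_i(y)$ be the set of strings obtained by replacing that restriction with any member of its block. By the definition of $P_i$,
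\begin{equation}\label{eq:action}
P_i\ket y=
\begin{cases}
0 & \text{if $y$ is $P_i$-BAD},\\[2pt]
\dfrac1{|N_i(y)|}\displaystyle\sum_{z\in N_i(y)}\ket z & \text{otherwise}.
\end{cases}
\end{equation}
The graph $G$ on $\Sigma^n$ joins $y$ to each $z\in N_i(y)$ by an edge labelled $i$. Note that $N_i(z)=N_i(y)$ for every such $z$.

\begin{lemma}[\cite{BBT06}]\label{lem:yes}
In a YES instance, there is a string $x$ from which no BAD string is reachable in $G$.
\end{lemma}

\begin{proof}
The vector $\theta$ has $\norm{P_i\theta}=1$, hence $P_i\theta=\theta$, for every $i$. By \eqref{eq:action}, the amplitude $\langle y|\theta\rangle=\bra yP_i\ket\theta$ is zero if $y$ is $P_i$-BAD, and is the average amplitude on $N_i(y)$ otherwise. So BAD strings have amplitude zero, and adjacent strings have equal amplitudes. Take any $x\in\supp(\theta)$.
\end{proof}

\section{Our Algorithm}

For a sequence $s=(i_1,\dots,i_t)$ of indices, write $P_s=P_{i_t}\cdots P_{i_1}$, with $P_\emptyset=I$. Write $sj$ for $s$ followed by the index $j$.

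\begin{definition}
A \emph{chain} in $s$ is a list of positions $a_1<\dots<a_h$, $h\ge1$, with $i_{a_1}\sim i_{a_2}\sim\dots\sim i_{a_h}$. The \emph{lightcone} of a nonempty $s$ is the set of positions that begin a chain ending at the last position of $s$. Its size is denoted $D(s)$. We call $s$ \emph{$\ell$-narrow} if $D(s')\le\ell$ for every nonempty prefix $s'$ of $s$, including $s$ itself.
\end{definition}

\begin{algorithm}[H]
\caption{The verifier with parameter $\ell$}\label{alg}
\KwIn{An instance $P_1,\dots,P_m$.}
\KwWitness{$x\in\Sigma^n$.}
\For{every connected $R\subseteq[m]$ with $|R|\le\ell$}{
  list the strings reachable from $x$ in $G$ along edges with labels in $R$\;
  \lIf{one of them is BAD}{\Return reject}
}
\Return accept\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge3$ and $\eps=\eta/\log\log n$. Run Algorithm~\ref{alg} with $\ell=2^{\eta/\eps}=\log n$.

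\medskip\noindent\textbf{Correctness.}
In a YES instance, the witness of Lemma~\ref{lem:yes} is accepted. Suppose that some $x$ is accepted in a NO instance. Lemma~\ref{lem:upper} below supplies an $\ell$-narrow sequence $s$, and Lemma~\ref{lem:lower} applies to it. Together they give
\[
q^{-km}\ \le\ \norm{P_s\ket x}^2\ <\ (\eps\ell)^{-\eps m/(kd)}.
\]
But $\eps\ell=\eps\,2^{1/\eps}q^{k^2d/\eps}\ge q^{k^2d/\eps}$, so the right-hand side is at most $q^{-km}$. This is a contradiction.

\medskip\noindent\textbf{Time complexity.}
Each connected set of size at most $\ell$ is the set of indices visited by some walk of $2\lfloor\ell\rfloor$ steps along $\sim$: go around a spanning tree, then stand still. So all such sets are found by listing at most $m(kd)^{2\ell}$ walks. For a fixed $R$ only $k\ell$ symbols can change, so breadth-first search visits at most $q^{k\ell}$ strings. The total time is $\poly(n,m)\cdot(kd)^{2\ell}q^{k\ell}$, which is polynomial because $\ell=\log n$.
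\end{proof}

\subsection{Accepted Witnesses Keep Their Norm}

\begin{lemma}\label{lem:lower}
If Algorithm~\ref{alg} accepts $x$, then $\norm{P_s\ket x}^2\ge q^{-km}$ for every $\ell$-narrow sequence $s$.
\end{lemma}

\begin{proof}
It suffices to show that $P_s\ket x$ is a probability vector. Indeed, the terms touch at most $km$ qudits, so this vector has at most $q^{km}$ nonzero entries, and Cauchy--Schwarz gives the bound.

We use induction on the length, the empty sequence being clear. Let $sj$ be $\ell$-narrow, so that $P_s\ket x$ is a probability vector by induction. Split $s$ into the subsequence $u$ of entries in the lightcone of $sj$, and the subsequence $v$ of all other entries. An entry of $v$ overlaps neither $j$ nor any later entry of $u$, since otherwise it would be in the lightcone. Hence
\[
P_s=P_vP_u .
\]
The indices in $uj$ form a connected set of size at most $\ell$. So the verifier examined every string in $\supp(P_u\ket x)$, and none of them is $P_j$-BAD. Being $P_j$-BAD depends only on the symbols in $\supp(P_j)$, which $P_v$ does not touch. Therefore $\supp(P_s\ket x)$ contains no $P_j$-BAD string either. By \eqref{eq:action}, $P_jP_s\ket x$ is a probability vector.
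\end{proof}

\subsection{The Greedy Sequence}

\begin{lemma}\label{lem:upper}
Consider a NO instance with gap $\eps>0$, and put $\lambda=\eps m/(kd)$. For every string $x$ and every $\ell\ge1$, there is an $\ell$-narrow sequence $s$ with $\norm{P_s\ket x}^2<(\eps\ell)^{-\lambda}$.
\end{lemma}

\begin{proof}
For any sequence $s$, define
\[
W(s)=\frac1m\sum_{j=1}^mD(sj)
\qquad\text{and}\qquad
\Phi(s)=\norm{P_s\ket x}^2\,W(s)^\lambda .
\]
A chain ending at the last position of $sij$ either skips the entry $i$, and is then a chain of $sj$, or passes through it. In the second case $i\sim j$, and the chain begins in the lightcone of $si$. Thus $D(sij)\le D(sj)+D(si)$ for the at most $kd$ indices $j\sim i$, and $D(sij)=D(sj)$ for all other $j$. Averaging over $j$,
\begin{equation}\label{eq:growth}
W(si)\le W(s)+\frac{kd}{m}\,D(si).
\end{equation}

Now let $s$ be a longest $\ell$-narrow sequence with $\Phi(s)\le1$. One exists: $\Phi(\emptyset)=1$, and an $\ell$-narrow sequence uses each index at most $\ell$ times, because the occurrences of an index form a chain.

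Put $\varphi=P_s\ket x$. If $\varphi=0$ we are done. Otherwise, the numbers
\[
\gamma_j=1-\frac{\norm{P_j\varphi}^2}{\norm\varphi^2}\in[0,1]
\]
have average at least $\eps$, by the NO promise. The numbers $\eps D(sj)/W(s)$ have average exactly $\eps$. So some index $i$ satisfies
\begin{equation}\label{eq:choice}
\eps\,D(si)\le\gamma_i\,W(s).
\end{equation}
By \eqref{eq:growth} and \eqref{eq:choice}, $W(si)\le(1+\gamma_i/\lambda)\,W(s)$, and therefore
\[
\Phi(si)\le(1-\gamma_i)\,(1+\gamma_i/\lambda)^\lambda\,\Phi(s)\le e^{-\gamma_i}e^{\gamma_i}\,\Phi(s)\le1 .
\]
Since $s$ is longest, $si$ is not $\ell$-narrow, which means $D(si)>\ell$. Then \eqref{eq:choice} and $\gamma_i\le1$ give $W(s)>\eps\ell$. Finally, $\Phi(s)\le1$ gives $\norm\varphi^2\le W(s)^{-\lambda}<(\eps\ell)^{-\lambda}$.
\end{proof}

\begin{thebibliography}{AALV09}

\bibitem[AALV09]{AALV09}
D.~Aharonov, I.~Arad, Z.~Landau and U.~Vazirani.
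The detectability lemma and quantum gap amplification.
In \emph{STOC}, 2009. arXiv:0811.3412.

\bibitem[AG19]{AG19}
D.~Aharonov and A.~B.~Grilo.
Stoquastic PCP vs.\ randomness.
In \emph{FOCS}, pages 1000--1023, 2019. arXiv:1901.05270.

\bibitem[BBT06]{BBT06}
S.~Bravyi, A.~J.~Bessen and B.~M.~Terhal.
Merlin-Arthur games and stoquastic complexity.
arXiv:quant-ph/0611021, 2006.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A.~Spielman and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem[BT10]{BT10}
S.~Bravyi and B.~Terhal.
Complexity of stoquastic frustration-free Hamiltonians.
\emph{SIAM Journal on Computing}, 39(4):1462--1485, 2010. arXiv:0806.1746.

\bibitem[CRS26]{CRS26}
E.~Chattopadhyay, O.~Renard and N.~Spooner.
Frustration free stoquastic local Hamiltonian with sub-constant gap is in NP.
arXiv:2609.38910, 2026.

\bibitem[KSV02]{KSV02}
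A.~Yu.~Kitaev, A.~Shen and M.~N.~Vyalyi.
\emph{Classical and Quantum Computation}.
American Mathematical Society, 2002.

\bibitem[Rag88]{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\end{thebibliography}

\end{document}
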